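\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\title[Zariski density of KZ monodromy]{Zariski density of Knizhnik-Zamolodchikov monodromy from triangular Schlesinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\pgl}{\mathfrak{pgl}}
\newcommand{\LL}{\mathfrak{L}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\begin{abstract}
For a symmetrizable Kac-Moody algebra $\g$, the Knizhnik-Zamolodchikov connection defines representations of the pure braid group on the singular vectors in a tensor product of $n \geq 3$ highest weight modules. A basic problem is to find the Zariski closure of the image. It has been solved for special families, such as the Jones and Hecke representations \cite{FLW, Kuperberg, Marin2}, the Birman-Wenzl-Murakami representations \cite{Marin3} and the Lawrence-Krammer representation \cite{Marin1}.

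In this note we solve the problem for generic highest weights and every $\g$. The closure contains the special linear group of each space of singular vectors whose depth has connected support in the Dynkin diagram, and different depths are independent of each other. It is enough that three of the highest weights be generic. These three may be equal, and the others are arbitrary. The proof degenerates the connection to the Schlesinger equations with values in a Borel subalgebra.

As applications, we obtain the Zariski density of all Lawrence representations and show that solutions of the generic Knizhnik-Zamolodchikov equations are algebraically independent apart from their determinants.
\end{abstract}

\maketitle

\section{Knizhnik-Zamolodchikov operators}

In this section we fix notation and compute the limit of the Knizhnik-Zamolodchikov (KZ) operators when some of the highest weights become large.

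\subsection{Singular vectors}
Let $(b_{kl})$ be a symmetric complex $r \times r$ matrix with non-zero diagonal entries, and let $\g=\n_- \oplus \h \oplus \n$ be the Lie algebra associated to the matrix $(2b_{kl}/b_{kk})$ in \cite[Chapters 1, 2]{Kac}. This class contains all simple Lie algebras and all symmetrizable Kac-Moody algebras. We write $e_k, f_k$ for the Chevalley generators and $\alpha_k$ for the simple roots. The invariant form is normalized by $(\alpha_k, \alpha_l)=b_{kl}$ and is used to identify $\h$ with $\h^*$. We choose $\rho \in \h$ with $2(\rho, \alpha_k)=b_{kk}$.

For $\beta=\sum_k m_k \alpha_k$ we write $\beta \geq 0$ if all $m_k \in \mathbb{Z}_{\geq 0}$, and we put $|\beta|=\sum_k m_k$. We call $\beta>0$ \emph{connected} if $\{ k : m_k>0\}$ is connected in the graph whose edges are the pairs with $b_{kl} \neq 0$.

Let $L_\lambda$ be the irreducible module of highest weight $\lambda$. A vector of $L_{\lambda_1} \otimes \dots \otimes L_{\lambda_n}$ has \emph{depth} $\beta$ if its weight is $\sum_i \lambda_i - \beta$. Denote by $S_\beta$ the space of vectors of depth $\beta$ killed by $\n$. The canonical tensor $\Omega$ of the invariant form, acting in the factors $i$ and $j$, gives operators $\Omega_{ij}$ on $S_\beta$. They form a representation of the Drinfeld-Kohno Lie algebra, that is, the KZ connection
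\begin{equation} \label{KZ}
d - \hbar \sum_{i<j} \Omega_{ij} \, d\log(z_i-z_j)
\end{equation}
on the space of $n$ distinct points of $\C$ is flat for all $\hbar \in \C$.

\subsection{Large highest weights}
Fix integers $3 \leq p \leq n$ and a bound $\gamma>0$ for the depth. We say that $\mu \in \h$ is \emph{separating} if the numbers $(\mu, \alpha_k)$ are real and positive and the numbers $(\mu, \beta)$ for $0 \leq \beta \leq \gamma$ are pairwise distinct. Fix a separating $\mu$ and arbitrary $\nu_1, \dots, \nu_n \in \h$, and put
\begin{equation} \label{weights}
\lambda_i= t\mu+\nu_i \quad \text{for } i \leq p, \qquad \lambda_i=\nu_i \quad \text{for } i>p.
\end{equation}
It is convenient to use the notation
$$
\omega_{ij}=\frac{\Omega_{ij} - (\lambda_i, \lambda_j)}{t}, \qquad
q(\beta)=\frac{1}{2}(\beta, \beta) - (\nu_1+\nu_2+\rho, \beta).
$$

\begin{Lem} \label{casimir}
The following holds for all but finitely many $t \in \C$ and all $0 \leq \beta \leq \gamma$.
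\begin{enumerate}
\item For $i \leq p$, the module $L_{\lambda_i}$ coincides in depth $\beta$ with the Verma module and with the dual Verma module.
\item The space $S_\beta$ has a non-degenerate symmetric bilinear form for which all $\omega_{ij}$ are symmetric.
\item The operator $\omega_{12}$ is diagonalizable on $S_\beta$, and its eigenvalues are among the numbers $-2(\mu, \beta')+q(\beta')/t$ with $0 \leq \beta' \leq \beta$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $c(\theta)=(\theta, \theta+2\rho)$. Let $T$ be a tensor product of highest weight modules, with top weight $\theta$. The Casimir operator $\mathcal{C}$ of $T$ commutes with $\g$ \cite[Theorem 2.6]{Kac}. In depth $\beta$ it acts by $c(\theta-\beta)$ both on singular vectors and on $T/\n_- T$. By induction, its eigenvalues on the depth $\beta$ part of $\n_- T$ are among the numbers $c(\theta-\beta')$ with $\beta'<\beta$. If $\theta$ is a sum of weights \eqref{weights} which involves $t$, then $c(\theta-\beta)-c(\theta-\beta')$ is a non-constant affine function of $t$. Hence, for all but finitely many $t$, the space $\n_-T$ contains no non-zero singular vectors of depth at most $\gamma$. For a single Verma module this gives (1).

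If the factors of $T$ are irreducible, the product of their contravariant forms is non-degenerate, the operators $\Omega_{ij}$ are symmetric, and $\n_-T$ is the orthogonal complement of the singular vectors. So, in depth at most $\gamma$, the module $T$ is the orthogonal direct sum of these two subspaces. This gives (2). It also shows by induction that $\mathcal{C}$ is diagonalizable in these depths. On $L_{\lambda_1} \otimes L_{\lambda_2}$ we have $2\Omega=\mathcal{C}-c(\lambda_1)-c(\lambda_2)$, which gives (3).
\end{proof}

\subsection{Triangular Schlesinger equations}
Let $\epsilon_1, \dots, \epsilon_p$ be the standard basis of $\C^p$ and let $U \subset \C^p$ be the subspace where the coordinates add up to zero. Note that $\dim U \geq 2$. Let $\bar{\n}$ be the finite dimensional quotient of $\n$ by the root spaces $\g_\alpha$ with $\alpha \not\leq \gamma$, and define
$$
X=\{ (\xi_1, \dots, \xi_p) \in \bar{\n}^p : \xi_1+\dots+\xi_p=0\} = \bigoplus_{0<\alpha \leq \gamma} \g_\alpha \otimes U .
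$$
We write $\xi^\alpha \in \g_\alpha \otimes U$ for the components of a point of $X$ and put $y_i=\mu+\xi_i$. Linear functions of $\xi^\alpha$ are assigned depth $\alpha$. Finally, let $L=L_{\nu_{p+1}} \otimes \dots \otimes L_{\nu_n}$. A superscript $(j)$ denotes the action in the $j$-th tensor factor.

\begin{Prop} \label{limit}
For $t$ as in Lemma \ref{casimir} and $\beta \leq \gamma$, the space $S_\beta$ can be identified with the depth $\beta$ part of $\C[X] \otimes L$ in such a way that
$$
\omega_{ij}=\Lambda_{ij}+t^{-1}A_{ij}
$$
with $\Lambda_{ij}$ and $A_{ij}$ independent of $t$. For $i<j \leq p$ the operator $\Lambda_{ij}$ is the vector field
\begin{equation} \label{schlesinger}
\dot{y}_i=[y_i,y_j], \qquad \dot{y}_j=[y_j,y_i], \qquad \dot{y}_m=0 \quad \text{for } m \neq i,j.
\end{equation}
For $i \leq p<j$ we have $\Lambda_{ij}=y_i^{(j)}-(\mu, \nu_j)$, and for $p<i<j$ we have $\Lambda_{ij}=0$.
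\end{Prop}

\begin{proof}
Let $N$ be the prounipotent group of the completion $\hat{\n}$ of $\n$. The dual Verma module of weight $\lambda$ is coinduced from $\n_- \oplus \h$. Hence, it is realized on the polynomial functions of $g \in N$, where $x \in \g$ acts by
$$
(\Ad_g^{-1} \lambda, x) + V_x
$$
and the vector field $V_x$ does not depend on $\lambda$. The flow of $V_x$ is $g \mapsto ge^{sx}$ for $x \in \n$ and $g \mapsto e^{-sx}ge^{sx}$ for $x \in \h$. In both cases the element $y=\Ad_g^{-1}\mu$ moves by $\dot{y}=-[x,y]$. Since $(\mu, \alpha) \neq 0$ for all positive roots, the map $g \mapsto y$ is an isomorphism $N \to \mu+\hat{\n}$.

We use this realization in the first $p$ factors and put $\eta_i=\Ad_{g_i}^{-1}\lambda_i = ty_i+\Ad_{g_i}^{-1}\nu_i$. As $\eta_i \in \lambda_i+\hat{\n}$, we have $(\eta_i, \eta_j)=(\lambda_i, \lambda_j)$. Therefore, up to operators independent of $\lambda_1, \dots, \lambda_p$,
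\begin{align*}
\Omega_{ij} & = (\lambda_i, \lambda_j)+V^{(i)}_{\eta_j}+V^{(j)}_{\eta_i} && \text{for } i<j \leq p, \\
\Omega_{ij} & = \eta_i^{(j)} && \text{for } i \leq p<j.
\end{align*}
Subtracting $(\lambda_i, \lambda_j)$ and taking the coefficient of $t$ gives the formulas for $\Lambda_{ij}$.

Singular vectors are the $N$-equivariant $L$-valued polynomials in $y_1, \dots, y_p$. The group $N$ acts simply transitively on $p\mu+\hat{\n}$, so restriction identifies them with $L$-valued polynomials on the slice $y_1+\dots+y_p=p\mu$. The vector fields \eqref{schlesinger} are tangent to this slice. In depth $\beta \leq \gamma$ only the roots $\alpha \leq \gamma$ contribute.
\end{proof}

From now on $S_\beta$ denotes the fixed vector space of Proposition \ref{limit}. It is graded by the polynomial degree on $X$, and
$$
\Lambda_{ij}=Q_{ij}+\Gamma_{ij},
$$
where $Q_{ij}$ preserves the degree and $\Gamma_{ij}$ raises it by one. Put $s_\alpha=(\mu, \alpha)$ and define $R_{ij} \in \End(U)$ by $R_{ij}u=(u_i-u_j)(\epsilon_i-\epsilon_j)$. For $i<j \leq p$ the operator $Q_{ij}$ is the linear vector field $\dot{\xi}^\alpha=-s_\alpha R_{ij}\xi^\alpha$, and $\Gamma_{ij}$ is the quadratic vector field $\dot{\xi}_i=-\dot{\xi}_j=[\xi_i, \xi_j]$. For $i \leq p<j$ we have $Q_{ij}=\mu^{(j)}-(\mu, \nu_j)$ and $\Gamma_{ij}=\xi_i^{(j)}$.

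\begin{Rem}
The vector fields \eqref{schlesinger} are those of the Schlesinger equations for a Fuchsian system with residues in a Borel subalgebra. Reshetikhin \cite{Reshetikhin} showed that the KZ system is a deformation of the Schlesinger system. For the Schlesinger equations in an arbitrary Lie algebra, viewed as an action of the Drinfeld-Kohno Lie algebra, see \cite[Section 3.3]{AN}.
\end{Rem}

\section{The image of the Drinfeld-Kohno Lie algebra}

The main result of this note says that the operators $\Omega_{ij}$ generate all traceless operators:

\begin{Thm} \label{main}
Let $3 \leq p \leq n$, let $\mu$ be separating, and let the highest weights be given by \eqref{weights}. For all but finitely many $t \in \C$, the Lie algebra generated by the operators $\Omega_{ij}$ on $\bigoplus_\beta S_\beta$ contains $\bigoplus_\beta \ssl(S_\beta)$. Here both sums run over all connected $\beta \leq \gamma$.
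\end{Thm}

\begin{Rem}
For $\g=\ssl_2$ and equal generic weights, Jackson and Kerler \cite{JK} proved irreducibility of the corresponding braid group representations in every depth. Marin \cite{Marin1} proved Zariski density in depth $2\alpha_1$, and he determined the generic closure for the Hecke and Birman-Wenzl-Murakami representations in \cite{Marin2, Marin3}. Lehrer and Zhang \cite{LZ} showed that the $\Omega_{ij}$ generate the centralizer, as an associative algebra, for tensor powers of strongly multiplicity free modules. We do not know of an earlier density theorem valid in all depths, even for Verma modules over $\ssl_2$.
\end{Rem}

We will twice use Goursat's lemma in the following form: if a Lie algebra maps onto finitely many non-abelian simple Lie algebras with pairwise distinct kernels, then it maps onto their direct sum.

\subsection{Linear terms}
Let $\mathfrak{v}$ be the Lie algebra of vector fields on $X$ generated by \eqref{schlesinger}. Its elements vanish at the origin. Their linear parts form a Lie algebra $\mathfrak{l} \subset \bigoplus_\alpha \gl(U)$, with one summand for each positive root $\alpha \leq \gamma$.

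\begin{Lem} \label{linear}
The Lie algebra $\mathfrak{l}$ contains $\mathfrak{s}=\bigoplus_\alpha \ssl(U)$.
\end{Lem}

\begin{proof}
The $\binom{p}{2}$ operators $R_{ij}$ form a basis of the symmetric endomorphisms of $U$, so they generate $\gl(U)$. Hence, $\mathfrak{l}$ maps onto $\pgl(U) \cong \ssl(U)$ for every $\alpha$. If the maps for $\alpha$ and $\alpha'$ have the same kernel, then some automorphism of $\ssl(U)$ multiplies all traceless symmetric matrices by $s_\alpha/s_{\alpha'}$. Automorphisms preserve the Killing form, so $s_\alpha^2=s_{\alpha'}^2$ and $\alpha=\alpha'$. By Goursat's lemma, $[\mathfrak{l}, \mathfrak{l}]=\mathfrak{s}$.
\end{proof}

\subsection{Quadratic terms}
Let $\mathfrak{r} \subset \mathfrak{v}$ be the ideal of vector fields with zero linear part. The quadratic parts of its elements form an $\mathfrak{l}$-module $\mathfrak{r}_2$. For positive roots $\alpha, \alpha'$, denote by $\mathcal{E}_{\alpha, \alpha'}$ the space of vector fields
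$$
\dot{\xi}^{\alpha+\alpha'}=([\cdot, \cdot] \otimes T)(\xi^\alpha \otimes \xi^{\alpha'}), \qquad T \in \Hom(U \otimes U, U),
$$
with all other components equal to zero. The following lemma is the key point of the argument.

\begin{Lem} \label{quadratic}
If $\alpha \neq \alpha'$, then $\mathcal{E}_{\alpha, \alpha'} \subset \mathfrak{r}_2$.
\end{Lem}

\begin{proof}
We may assume that $\mathcal{E}=\mathcal{E}_{\alpha, \alpha'}$ is non-zero. Then $\mathcal{E} \cong U^* \otimes U^* \otimes U$ is a simple $\mathfrak{s}$-module on which exactly the summands labeled by $\alpha$, $\alpha'$ and $\alpha+\alpha'$ act non-trivially. The direct sum of the spaces $\mathcal{E}_{\delta, \delta'}$ over unordered pairs of roots is $\mathfrak{l}$-stable and contains the fields $\Gamma_{ij}$ for $i<j \leq p$. So it contains the quadratic parts of all elements of $\mathfrak{v}$. The module $\mathcal{E}$ occurs in this sum once. Hence, either $\mathcal{E} \subset \mathfrak{r}_2$, or $\mathfrak{r}_2$ projects to zero in $\mathcal{E}$.

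Assume the latter. Then the $\mathcal{E}$-component of the quadratic part is a 1-cocycle on $\mathfrak{l}=\mathfrak{v}/\mathfrak{r}$. We have $H^0(\mathfrak{s}, \mathcal{E})=H^1(\mathfrak{s}, \mathcal{E})=0$, and $\mathfrak{s}$ is an ideal of $\mathfrak{l}$, so the same vanishing holds for $\mathfrak{l}$. Put $a=s_\alpha$ and $b=s_{\alpha'}$. Evaluating the cocycle on the generators, we obtain a unique $T$ such that
\begin{equation} \label{coboundary}
(u_iv_j-u_jv_i)(\epsilon_i-\epsilon_j)=(a+b)R_{ij}T(u,v)-aT(R_{ij}u,v)-bT(u,R_{ij}v)
\end{equation}
for all $i \neq j$ and $u,v \in U$. By uniqueness, $T$ is equivariant under permutations of the coordinates.

Let $d=\epsilon_i-\epsilon_j$, so that $R_{ij}d=2d$. For $u=v=d$, equation \eqref{coboundary} gives $R_{ij}T(d,d)=2T(d,d)$. On the other hand, $T(d,d)$ is fixed by the transposition $(ij)=1-R_{ij}$. Hence, $T(d,d)=0$. The tensors $d \otimes d$ span $\Sym^2 U$, so $T$ is skew-symmetric. For $v=u$, equation \eqref{coboundary} now reads
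$$
(b-a)(u_i-u_j)\,T(d,u)=0.
$$
As $a \neq b$, this implies $T(d, \cdot)=0$ for all $d$, that is, $T=0$. But the left hand side of \eqref{coboundary} is not identically zero for $p \geq 3$, a contradiction.
\end{proof}

\subsection{Irreducibility}
Fix $0<\beta=\sum_k m_k\alpha_k \leq \gamma$. We identify $\g_{\alpha_k} \otimes U$ with $U$ using $e_k$. Let $B \subset S_\beta$ consist of the polynomials in the components $\xi^{\alpha_k}$ alone, multiplied by the product of the highest weight vectors in $L$. This is the part of $S_\beta$ of the top degree $|\beta|$. The Lie algebra $\mathfrak{v}$ acts on it through $\mathfrak{l}$, and
$$
B \cong \bigotimes_k \Sym^{m_k}U^*
$$
is a simple module by Lemma \ref{linear}.

\begin{Lem} \label{socle}
Every non-zero subspace $W \subset S_\beta$ stable under all $\Lambda_{ij}$ contains $B$.
\end{Lem}

\begin{proof}
Choose a non-zero $\phi \in W$ with the largest possible order of vanishing at the origin, and let $\phi_0$ be its lowest homogeneous part. Any operator which preserves $W$ and raises the order of vanishing kills $\phi$. In particular, $\mathfrak{r}$ kills $\phi$, and so $\mathfrak{r}_2$ kills $\phi_0$.

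Fix a non-zero $\ell \in U^*$. We claim that for $h \geq 2$, $u \in U$ and $x=[e_{k_h}, \dots [e_{k_2}, e_{k_1}] \dots ] \in \bar{\n}$, the Lie algebra generated by $\mathfrak{r}_2$ contains the vector field
\begin{equation} \label{fields}
\ell(\xi^{\alpha_{k_1}}) \cdots \ell(\xi^{\alpha_{k_h}}) \, \partial_{x \otimes u}.
\end{equation}
For $h=2$ this follows from Lemma \ref{quadratic}, since $x=0$ if $k_1=k_2$. Suppose that it holds for some $x \neq 0$ of weight $\alpha$. By the same lemma, $\mathfrak{r}_2$ contains the field $\dot{\xi}^{\alpha+\alpha_k}=\ell(\xi^{\alpha_k})[e_k, \xi^\alpha]$. Its commutator with \eqref{fields} is, up to sign, the field \eqref{fields} for $[e_k,x]$. This proves the claim. The elements $x$ span $[\bar{\n}, \bar{\n}]$, so $\phi_0$ depends only on the components $\xi^{\alpha_k}$.

Next, let $j>p$. The operator $\Lambda_{1j}-\Lambda_{2j}=(\xi_1-\xi_2)^{(j)}$ and its iterated commutators with $\mathfrak{v}$ raise the order of vanishing. Hence, their parts of degree one kill $\phi_0$. These parts have the form $\sum_\alpha ((1 \otimes \ell_\alpha)\xi^\alpha)^{(j)}$ with $\ell_\alpha \in U^*$, and they span an $\mathfrak{s}$-submodule of $\bigoplus_\alpha U^*$. The summands are simple and pairwise non-isomorphic, and the submodule projects non-trivially to each of them, so it is the whole sum. In particular, $\ell(\xi^{\alpha_k})e_k^{(j)}\phi_0=0$ for all $k$ with $\alpha_k \leq \gamma$. Since the modules $L_{\nu_j}$ are irreducible, $\phi_0$ takes values in the highest weight line of $L$.

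We conclude that $\phi_0 \in B$. As $B$ is the part of top degree, $\phi=\phi_0$. Thus $W$ meets the simple module $B$ and therefore contains it.
\end{proof}

\begin{Prop} \label{irreducible}
For large real $t$, the operators $\omega_{ij}$ act irreducibly on $S_\beta$.
\end{Prop}

\begin{proof}
Use bases of the root spaces and an orthonormal basis of $U$ as coordinates on $X$. Equip $\C[X]$ with the bilinear form for which multiplication by a coordinate is adjoint to the corresponding partial derivative, and equip $L$ with the contravariant form. All $Q_{ij}$ are then symmetric.

The Casimir element of the summand $\ssl(U)$ labeled by $\alpha_k$ detects the degree in $\xi^{\alpha_k}$, and $B$ is the subspace where this degree equals $m_k$ for every $k$. By Lemma \ref{linear}, the orthogonal projection onto $B$ is therefore of the form $P(Q)$ for a non-commutative polynomial $P$ in the operators $Q_{ij}$. Let $P^{\rm op}$ be obtained by reversing all words in $P$. Taking the transpose gives $P^{\rm op}(Q)=P(Q)$.

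Let $W \neq 0$ be stable under all $\Lambda_{ij}$, and filter it by the order of vanishing. Then $\Lambda_{ij}$ acts on ${\rm gr}\, W \subset S_\beta$ by $Q_{ij}$, and $B \subset {\rm gr}\, W$ by Lemma \ref{socle}. Hence,
\begin{equation} \label{traces}
\Tr_W P(\Lambda)=\Tr_W P^{\rm op}(\Lambda)=\dim B.
\end{equation}

Now suppose that there are proper non-zero invariant subspaces $W_t$ for a sequence $t \to \infty$. Let $W_t^\perp$ be the orthogonal complement for the form of Lemma \ref{casimir}. It is non-zero, invariant and dual to $S_\beta/W_t$, so
$$
\Tr_{S_\beta}P(\omega)=\Tr_{W_t}P(\omega)+\Tr_{W_t^\perp}P^{\rm op}(\omega).
$$
Along a subsequence, $W_t$ and $W_t^\perp$ converge in Grassmannians to non-zero subspaces stable under all $\Lambda_{ij}$. By \eqref{traces}, the limit of the last equation is $\dim B=2\dim B$, which is absurd.
\end{proof}

\subsection{Operators of rank one}
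To pass from irreducibility to density we use the following standard criterion.

\begin{Lem} \label{criterion}
Let $S=Y \oplus Y'$ be a finite dimensional vector space over an algebraically closed field of characteristic zero, and let $\LL \subset \gl(S)$ be a Lie algebra acting irreducibly. Assume that $\LL$ contains a subalgebra $\mathfrak{a}$ acting by zero on $Y'$, where either $\dim Y=1$ and $\mathfrak{a}=\gl(Y)$, or $\dim Y=3$ and $\mathfrak{a}=\ssl(Y)$. Then $\LL \supset \ssl(S)$.
\end{Lem}

\begin{proof}
The $\mathfrak{a}$-modules $\Hom(Y,Y')$, $\Hom(Y',Y)$ and $\gl(Y) \oplus \gl(Y')$ are semisimple and pairwise have no common constituents. So $\LL$ is the sum of its intersections with them. The first intersection is $\Hom(Y,Y'')$ for a subspace $Y'' \subset Y'$, and the block diagonal elements of $\LL$ preserve $Y''$. Then $Y \oplus Y''$ is invariant, so $Y''=Y'$. The same argument for $S^*$ gives $\Hom(Y',Y) \subset \LL$. Together with $\mathfrak{a}$, these two blocks generate a Lie algebra containing $\ssl(S)$.
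\end{proof}

Choose an orthonormal basis of $U$ whose first vector is proportional to $\epsilon_1-\epsilon_2$. Let $N_\alpha$ be the degree in those coordinates of $\xi^\alpha$ which correspond to this first vector. Then $Q_{12}=-2\sum_\alpha s_\alpha N_\alpha$. Consider the operator
$$
Z_0=q\Big(\sum_\alpha N_\alpha \alpha \Big)=\frac{1}{2}\sum_{\alpha, \alpha'}(\alpha, \alpha')N_\alpha N_{\alpha'} - \sum_\alpha (\nu_1+\nu_2+\rho, \alpha)N_\alpha .
$$

\begin{Lem} \label{sl3}
Let $\beta$ be connected with $|\beta| \geq 2$, and let $\LL_0 \subset \gl(S_\beta)$ be a Lie algebra containing $Z_0$ and the image of $\mathfrak{s}$. Then there is a decomposition $S_\beta=Y \oplus Y'$ with $\dim Y=3$ such that $\LL_0$ contains $\ssl(Y)$ acting by zero on $Y'$.
\end{Lem}

\begin{proof}
All indices $k,l$ below belong to the support of $\beta$. Let $x_k, x'_k$ be the first two coordinates of $\xi^{\alpha_k}$. The $\ssl_2$-triples
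$$
E_k=x_k \frac{\partial}{\partial x'_k}, \qquad F_k=x'_k\frac{\partial}{\partial x_k}, \qquad H_k=[E_k,F_k]
$$
lie in $\LL_0$, and they commute for different $k$. We have $[E_k,[E_l,Z_0]]=b_{kl}E_kE_l$, also for $k=l$. So, whenever $b_{kl} \neq 0$, the algebra $\LL_0$ contains $E_kE_l$ and $[F_k, E_kE_l]$. The last operator equals $-H_kE_l$ for $k \neq l$ and $-H_kE_k-E_kH_k$ for $k=l$. Its commutator with a monomial $\prod_m E_m^{a_m}$ with $a_k>0$ is $E_l\prod_m E_m^{a_m}$ times a non-zero number. Since $\beta$ is connected and $b_{kk} \neq 0$, we obtain
$$
E=\prod_k E_k^{m_k} \in \LL_0, \qquad F=\prod_k F_k^{m_k} \in \LL_0 ,
$$
where the second inclusion follows by conjugation with the Weyl elements of the triples.

Choose a basis of $S_\beta$ consisting of monomials multiplied by weight vectors of $L$. For basis vectors $v,w$ denote by $\langle w \leftarrow v \rangle$ the matrix unit which maps $v$ to $w$. Fix an index $k$ and consider the following monomials in $B$:
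$$
v_+=\prod_l x_l^{m_l}, \qquad v_-=\prod_l (x'_l)^{m_l}, \qquad w_+=v_+x'_k/x_k, \qquad w_-=v_-x_k/x'_k.
$$
The only basis vector of depth $\beta$ which is not killed by $E$ is $v_-$. Hence, $E$ is a non-zero multiple of $\langle v_+ \leftarrow v_-\rangle$, and similarly $F$ is a non-zero multiple of $\langle v_- \leftarrow v_+ \rangle$. The commutator $[F_k,E]$ is a combination of $\langle w_+ \leftarrow v_- \rangle$ and $\langle v_+ \leftarrow w_- \rangle$ with non-zero coefficients.

These two matrix units have different eigenvalues under $\ad D$ for a diagonal element $D \in \LL_0$. Indeed, if the support of $\beta$ is $\{k\}$, take $D=Z_0$. The eigenvalues then differ by $b_{kk}(m_k-1) \neq 0$. Otherwise, choose $l \neq k$ with $b_{kl} \neq 0$ and take $D=H_kH_l=[F_l,[F_k,E_kE_l]]$. The eigenvalues are then $-2m_l$ and $2m_l$.

Thus, $\langle w_+ \leftarrow v_- \rangle \in \LL_0$. The same argument applied to $[E_k,F]$ gives $\langle v_- \leftarrow w_+ \rangle \in \LL_0$. The monomials $v_+, v_-, w_+$ are distinct because $|\beta| \geq 2$. Let $Y$ be their span and $Y'$ the span of the other basis vectors. The four matrix units that we have found generate $\ssl(Y)$.
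\end{proof}

\subsection{Proof of Theorem \ref{main}}
The conclusion of the theorem says that the iterated commutators of the $\omega_{ij}$ span a space of the largest possible dimension. By Proposition \ref{limit}, this is a rank condition on matrices polynomial in $t^{-1}$. So it holds for all but finitely many $t \in \C$ as soon as it holds for one value of $t$, possibly in an extension field of $\C$.

\begin{proof}[Proof for a single depth]
Let $\beta$ be connected. Put $O=\C[[\tau]]$, $K=\C((\tau))$ and $t=\tau^{-|\beta|-1}$. Conjugate the operators $\omega_{ij}$ by the map which multiplies polynomials of degree $m$ by $\tau^m$. Degrees in $S_\beta$ lie between $0$ and $|\beta|$. Hence, the resulting operators $\tilde{\omega}_{ij}$ are defined over $O$, and $\tilde{\omega}_{ij} \equiv Q_{ij}$ modulo $\tau$. Let $\LL$ be the Lie algebra over $K$ which they generate. By Proposition \ref{irreducible} and Burnside's theorem, $\LL$ acts irreducibly over the algebraic closure of $K$.

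By Lemma \ref{casimir}, the operator $\tilde{\omega}_{12}$ is diagonalizable with eigenvalues among $-2(\mu, \beta')+q(\beta')/t$ for $0 \leq \beta' \leq \beta$. These elements of $O$ are distinct modulo $\tau$. If $|\beta|=1$, then $Q_{12}$ has rank one. In this case $\tilde{\omega}_{12}$ is a non-zero multiple of a projection of rank one, and Lemma \ref{criterion} finishes the proof.

Let $|\beta| \geq 2$, and let $Z$ act by $q(\beta')$ on the eigenspace labeled by $\beta'$. Lagrange interpolation expresses $Z$ as a polynomial in $\tilde{\omega}_{12}$ with coefficients in $O$, and it shows that $Z \equiv Z_0$ modulo $\tau$. On an eigenspace of $\ad \tilde{\omega}_{12}$, the operator $\ad Z$ acts by the coefficient of $t^{-1}$ in the eigenvalue. Therefore, $\ad Z$ is a polynomial in $\ad \tilde{\omega}_{12}$ without constant term. It follows that $\LL^+=\LL+KZ$ is a Lie algebra with
$$
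[\LL^+, \LL^+]=[\LL, \LL].
$$

Put $\LL_O=\LL^+ \cap \End_O(O \otimes S_\beta)$. This is a free $O$-module of finite rank, and $\LL_0=\LL_O/\tau\LL_O$ embeds in $\gl(S_\beta)$. The algebra $\LL_0$ contains $Z_0$ and all $Q_{ij}$. By Lemmas \ref{linear} and \ref{sl3}, it contains a copy of $\ssl_3$ for which $S_\beta$ is the sum of the standard representation and a trivial one.

Applying Whitehead's second lemma successively to the quotients $\LL_O/\tau^m\LL_O$, we lift this copy to a homomorphism $\ssl_3 \to \LL_O$. The weights of the lifted representation are integral, so they are determined by their reductions modulo $\tau$. Hence, $K \otimes S_\beta$ is again the sum of the standard representation and a trivial one. By Lemma \ref{criterion}, the algebra $\LL^+$ contains $\ssl(K \otimes S_\beta)$. So does its derived algebra $[\LL, \LL]$.
\end{proof}

\begin{proof}[Proof of independence of the depths]
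For large real $t$, the Lie algebra generated by the $\omega_{ij}$ now maps onto $\pgl(S_\beta)$ for each connected $\beta \leq \gamma$. The eigenvalues of $\Lambda_{12}$ on $S_\beta$ are those of $Q_{12}$. They lie between $-2(\mu, \beta)$ and $0$, and both extremes are attained on $B$. So the spectral radius of $\ad \omega_{12}$ on $\pgl(S_\beta)$ tends to $2(\mu, \beta)$ as $t \to \infty$. These limits are pairwise distinct. Hence, for large $t$ the kernels of the maps to $\pgl(S_\beta)$ are pairwise distinct, and Goursat's lemma completes the proof.
\end{proof}

\begin{Rem}
The passage from $\tilde{\omega}_{12}$ to $Z$ is an instance of Chevalley's replicas. Similar uses of a semisimple element to recognize large monodromy can be found in \cite[Chapter 1]{Katz}.
\end{Rem}

\begin{Rem}
Neither connectedness nor genericity can simply be dropped. If $\beta=\beta'+\beta''$ with orthogonal supports, then $S_\beta=S_{\beta'} \otimes S_{\beta''}$ and each $\omega_{ij}$ acts by the Leibniz rule. For $\g=\ssl_3$, $\beta=\alpha_1+\alpha_2$ and large self-dual highest weights, the diagram automorphism gives a non-scalar operator commuting with all $\Omega_{ij}$. We do not determine the exceptional weights, so the problem for an arbitrary fixed tuple of highest weights is not settled here.
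\end{Rem}

\section{The $\hbar$-dependence of the monodromy}

In this section we pass from Lie algebras to groups. Let $\mathcal{B}$ be a finite set of connected depths. We call a tuple $(\lambda_1, \dots, \lambda_n)$ \emph{good} if the Lie algebra generated by the $\Omega_{ij}$ on $\bigoplus_{\beta \in \mathcal{B}}S_\beta$ contains $\bigoplus_{\beta \in \mathcal{B}}\ssl(S_\beta)$.

\subsection{Generic weights}

\begin{Prop} \label{generic}
Let $3 \leq p \leq n$ and let $\nu_1, \dots, \nu_n \in \h$ be arbitrary. The tuple
$$
(\lambda+\nu_1, \dots, \lambda+\nu_p, \nu_{p+1}, \dots, \nu_n)
$$
is good for all $\lambda$ in a non-empty Zariski open subset of $\h$. The tuple $(\lambda_1, \dots, \lambda_p, \nu_{p+1}, \dots, \nu_n)$ is good for all $(\lambda_1, \dots, \lambda_p)$ in a non-empty Zariski open subset of $\h^p$.
\end{Prop}

\begin{proof}
Choose $\gamma$ bounding $\mathcal{B}$. On a Zariski open set of weights, the first $p$ modules coincide with dual Verma modules up to depth $\gamma$. As in the proof of Proposition \ref{limit}, the $\Omega_{ij}$ then act on fixed vector spaces and depend polynomially on $\lambda_1, \dots, \lambda_p$. Being good is an open condition on this set. By Theorem \ref{main}, it holds at some point of each of the two families.
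\end{proof}

In particular, outside a countable union of hypersurfaces the tuples above are good for all finite sets $\mathcal{B}$ at once.

\subsection{The Zariski closure}
Let $G_\hbar \subset \prod_{\beta \in \mathcal{B}}{\rm GL}(S_\beta)$ be the Zariski closure of the image of the pure braid group under the monodromy of \eqref{KZ}.

\begin{Thm} \label{monodromy}
For every good tuple of weights, the group $G_\hbar$ contains $\prod_{\beta \in \mathcal{B}}{\rm SL}(S_\beta)$ for all $\hbar$ outside a closed discrete subset of $\C$. In particular, this holds for all sufficiently small $\hbar \neq 0$.
\end{Thm}

\begin{proof}
We first find one such value of $\hbar$. The monodromies $M_{ij}$ along the standard generators are entire functions of $\hbar$, and
$$
M_{ij}=1+2\pi \sqrt{-1} \, \hbar\, \Omega_{ij}+O(\hbar^2).
$$
Their eigenvalues are $\exp(2\pi\sqrt{-1}\,\hbar c)$, where $c$ runs over the eigenvalues of the residue $\Omega_{ij}$. Choose a small $\hbar \neq 0$ such that no integer combination of the numbers $\hbar c$ is a non-zero integer. Then the Zariski closure of the powers of $M_{ij}$ contains $\exp(\C \log M_{ij})$. So the Lie algebra of $G_\hbar$ contains the elements $\log M_{ij}/(2\pi\sqrt{-1}\,\hbar)=\Omega_{ij}+O(\hbar)$. For small $\hbar$ their iterated commutators still span $\bigoplus_\beta \ssl(S_\beta)$.

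It remains to show that density in $G=\prod_\beta {\rm PGL}(S_\beta)$ is an open condition. By Jordan's theorem there is a number $J$ such that every finite subgroup of a factor of $G$ has an abelian subgroup of index at most $J$. Irreducible representations of such a subgroup have dimension at most $J$. Choose a finite list of pairwise non-isomorphic irreducible representations $Y$ of $G$ which contains, for each non-trivial factor, its adjoint representation and one of its representations of dimension greater than $J$.

If a subgroup is dense, its group algebra maps onto $\bigoplus_Y \End(Y)$. Conversely, assume this surjectivity. Then the subgroup has infinite image in each non-trivial factor. So the Lie algebra of its closure is a submodule of $\bigoplus_\beta \pgl(S_\beta)$ which projects non-trivially to each non-zero summand. These summands are simple and pairwise non-isomorphic, so the closure is $G$.

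Hence, the exceptional values of $\hbar$ are the common zeros of a family of entire functions, and by the first paragraph these functions do not all vanish. Finally, if $G_\hbar$ maps onto $G$, then its commutator subgroup is $\prod_\beta {\rm SL}(S_\beta)$.
\end{proof}

\begin{Rem}
This determines $G_\hbar$ completely, since the determinant of $M_{ij}$ on $S_\beta$ equals $\exp(2\pi\sqrt{-1}\,\hbar \Tr_{S_\beta}\Omega_{ij})$. The method of computing the closure of a generic monodromy group from the Lie algebra generated by the residues is that of Marin \cite{Marin1, Marin2}.
\end{Rem}

\section{Relation to Lawrence representations and hypergeometric integrals}

In this section we spell out three consequences of Theorem \ref{monodromy}.

For $m \geq 1$, Lawrence \cite{Lawrence} defined a two-parameter representation $\mathcal{H}_{n,m}$ of the braid group on $n$ strands, of dimension $\binom{n+m-2}{m}$. The cases $m=1$ and $m=2$ are the reduced Burau and the Lawrence-Krammer representations. We use the following result:

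\begin{Thm}[Kohno \cite{Kohno}]
Let $\g=\ssl_2$ and $\lambda_1=\dots=\lambda_n=\lambda$. For generic $(\lambda, \hbar)$, the monodromy of \eqref{KZ} on $S_{m\alpha_1}$ is equivalent, up to a character, to a specialization of $\mathcal{H}_{n,m}$.
\end{Thm}

\begin{Prop}
For all $n \geq 3$ and $m \geq 1$ and for algebraically independent values of the two parameters, the Zariski closure of the image of the pure braid group in ${\rm GL}(\mathcal{H}_{n,m})$ contains ${\rm SL}(\mathcal{H}_{n,m})$.
\end{Prop}

\begin{proof}
By Proposition \ref{generic}, Theorem \ref{monodromy} and Kohno's theorem, this holds for one specialization. The proof of Theorem \ref{monodromy} shows that it is a Zariski open condition on the parameters, defined over $\mathbb{Q}$.
\end{proof}

The second consequence concerns finite dimensional modules.

\begin{Prop}
Let $\g$ be a finite dimensional simple Lie algebra, let $\mu, \nu_1, \dots, \nu_n$ be dominant integral weights with $\mu$ separating, and define $\lambda_i$ by \eqref{weights}. For every sufficiently large integer $t$ there is $\kappa_0$ with the following property. For $\hbar=1/\kappa$ with $\kappa>\kappa_0$, the monodromy on the multiplicity spaces
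$$
S_\beta=\Hom_\g(L_{\lambda_1+\dots+\lambda_n-\beta}, L_{\lambda_1} \otimes \dots \otimes L_{\lambda_n}), \qquad \beta \leq \gamma \text{ connected},
$$
is Zariski dense in $\prod_\beta {\rm PGL}(S_\beta)$.
\end{Prop}

\begin{proof}
Combine Theorems \ref{main} and \ref{monodromy}.
\end{proof}

Note that integer values of $\kappa$, as in conformal field theory, are allowed here.

Finally, solutions of the KZ equations can be written as hypergeometric integrals of Selberg type \cite{SV}. Let $\Psi_\beta(z)$ be a fundamental matrix of solutions on $S_\beta$. Its determinant is a constant multiple of $\prod_{i<j}(z_i-z_j)^{\hbar \Tr_{S_\beta}\Omega_{ij}}$.

\begin{Prop}
Let the weights be good and let $\hbar$ be as in Theorem \ref{monodromy}. Let $\mathbb{F}$ be the field generated over $\C(z_1, \dots, z_n)$ by the functions $\det \Psi_\beta$ for $\beta \in \mathcal{B}$. Then the entries of the matrices $\Psi_\beta$ generate an extension of $\mathbb{F}$ of transcendence degree $\sum_{\beta \in \mathcal{B}}((\dim S_\beta)^2-1)$.
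\end{Prop}

\begin{proof}
The connection \eqref{KZ} has regular singularities. By the Riemann-Hilbert correspondence \cite{Deligne}, its differential Galois group over $\C(z_1, \dots, z_n)$ is $G_\hbar$. The subgroup fixing $\mathbb{F}$ is $\prod_\beta {\rm SL}(S_\beta)$, and the transcendence degree equals its dimension.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} A. Alekseev, F. Naef, \emph{Goldman-Turaev formality from the Knizhnik-Zamolodchikov connection}, C. R. Math. Acad. Sci. Paris 355 (2017), 1138--1147.

\bibitem{Deligne} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{FLW} M. Freedman, M. Larsen, Z. Wang, \emph{The two-eigenvalue problem and density of Jones representation of braid groups}, Comm. Math. Phys. 228 (2002), 177--199.

\bibitem{JK} C. Jackson, T. Kerler, \emph{The Lawrence-Krammer-Bigelow representations of the braid groups via $U_q(\ssl_2)$}, Adv. Math. 228 (2011), 1689--1717.

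\bibitem{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem{Katz} N. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton University Press, 1990.

\bibitem{Kohno} T. Kohno, \emph{Quantum and homological representations of braid groups}, in: Configuration spaces, CRM Series 14, Edizioni della Normale, Pisa, 2012, 355--372.

\bibitem{Kuperberg} G. Kuperberg, \emph{Denseness and Zariski denseness of Jones braid representations}, Geom. Topol. 15 (2011), 11--39.

\bibitem{Lawrence} R. Lawrence, \emph{Homological representations of the Hecke algebra}, Comm. Math. Phys. 135 (1990), 141--191.

\bibitem{LZ} G. Lehrer, R. Zhang, \emph{Strongly multiplicity free modules for Lie algebras and quantum groups}, J. Algebra 306 (2006), 138--174.

\bibitem{Marin1} I. Marin, \emph{Sur les repr\'esentations de Krammer g\'en\'eriques}, Ann. Inst. Fourier 57 (2007), 1883--1925.

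\bibitem{Marin2} I. Marin, \emph{L'alg\`ebre de Lie des transpositions}, J. Algebra 310 (2007), 742--774.

\bibitem{Marin3} I. Marin, \emph{Braids inside the Birman-Wenzl-Murakami algebra}, Algebr. Geom. Topol. 10 (2010), 1865--1886.

\bibitem{Reshetikhin} N. Reshetikhin, \emph{The Knizhnik-Zamolodchikov system as a deformation of the isomonodromy problem}, Lett. Math. Phys. 26 (1992), 167--177.

\bibitem{SV} V. Schechtman, A. Varchenko, \emph{Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. 106 (1991), 139--194.

\end{thebibliography}

\end{document}
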